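\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cf}{\cC^{\mathrm{free}}}
\newcommand{\Cb}{\overline{\cC}}
\newcommand{\Ac}{A_G^{\mathrm{coarse}}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
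\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Trace methods for coarse equivariant $A$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coarse equivariant $A$-theory of Malkiewich and Merling is the algebraic $K$-theory of homotopy actions of a finite group $G$ on finite complexes over a space $X$. We determine its fixed points for every $G$ and every $X$ of finite type with finite fundamental group. They sit in a fiber sequence of tom Dieck type. The other terms are the $A$-theory of $X_{hG}$ and the $K$-theory of $p$-complete spherical group rings, built from the homotopy fixed points of the $p$-subgroups of $G$. We deduce a Dundas--Goodwillie--McCarthy theorem for coarse $A$-theory. For a $p$-group acting on a finite complex with simply connected fixed point components, we show that the Cartan map from genuine to coarse $A$-theory is $p$-adically a base change of the cyclotomic trace. We also show that, contrary to expectation, coarse $A$-theory is not the equivariant $K$-theory of the spherical group ring. The main tool is Lannes' form of the Sullivan conjecture.
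\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic $K$-theory records the ways in which objects can be assembled from finitely many pieces. Applied to finite cell complexes over a space $X$, it gives Waldhausen's spectrum $A(X)$ \cite{Wald85}, which controls families of $h$-cobordisms. Much of our knowledge of $A(X)$ comes from the cyclotomic trace $A(X)\to\TC(X)$. B\"okstedt, Hsiang, and Madsen expressed the target in terms of the free loop space \cite{BHM}. The theorem of Dundas, Goodwillie, and McCarthy says that the fiber depends only on the fundamental groupoid of $X$ \cite{DGM}.

When a finite group $G$ acts on $X$, Malkiewich and Merling define two equivariant refinements, related by a Cartan map $A_G(X)\to\Ac(X)$ \cite{MM1}. The genuine theory $A_G(X)$ is built from finite $G$-CW complexes, and it is the one that governs equivariant $h$-cobordisms \cite{GIMM}. By work of Rognes and of Badzioch and Dorabia\l a its fixed points split as
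\[
A_G(X)^G\simeq\bigoplus_{(H)}A(X^H_{hWH}),
\]
where $WH$ is the Weyl group; see \cite[Theorem 1.1]{MM1}. Ordinary trace methods therefore apply to it.

The coarse theory is the equivariant $K$-theory, in the sense of Merling and of Barwick, Glasman, and Shah \cite{Merling,BGS}, of the category of retractive spaces over $X$. Its objects are only required to be finite after the action is forgotten, and its weak equivalences are the underlying ones. Its fixed points are Williams' bivariant $A$-theory of $X_{hG}\to BG$, the home of the Euler characteristics of fibrations over $BG$ \cite{Williams,MM1,MM2}. A homotopy action comes with no fixed sets and no equivariant cells, so the proof of the splitting above does not apply. To our knowledge $\Ac(X)^G$ has not been determined for any nontrivial group, even when $X$ is a point.

Chan, Gerhardt, and Klang recently began a program of trace methods for equivariant $K$-theory \cite{CGK}. They construct an equivariant Dennis trace, and their main application is a trace map out of coarse $A$-theory. Hilman and Ramzi have since constructed a multiplicative equivariant trace \cite{HR}, and Chan, Gotliboym, Klang, and Wisdom have computed examples of the target \cite{CGKW}. To calculate $K$-theory in this way one also needs a theorem that says how much of it the trace sees. We prove such a theorem for coarse $A$-theory.

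Our starting point is a description of the fixed points. We use nonconnective $K$-theory throughout, which does not affect homotopy groups in positive degrees. For simplicity we state the results here for simply connected spaces.

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
Let $G$ be a finite group, and let $X$ be a simply connected $G$-space with finitely generated homotopy groups. There is a natural fiber sequence
\[
A(X_{hG})\longrightarrow\Ac(X)^G\longrightarrow\bigoplus_{p}\ \bigoplus_{(P)}\ \bigoplus_{x\in\pi_0(X^{hP})/WP}K\big(\bS_p[[\Omega_x X^{hP}_{hWP}]]\big).
\]
Here $p$ runs over the primes and $(P)$ over the conjugacy classes of nontrivial $p$-subgroups of $G$.
\end{thm}

The rings on the right are the completed spherical group rings of Definition \ref{def:ring}. For a point the sequence reads
\[
A(BG)\longrightarrow\Ac(*)^G\longrightarrow\bigoplus_p\bigoplus_{(P)}K\big(\bS^\wedge_p[WP]\big).
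\]
It does not split in general (Example \ref{ex:Q8}). All of these rings are connective, and this is what makes trace methods work. Write $\TC_G^{\mathrm{coarse}}(X)$ for the topological cyclic homology of the stable $\infty$-category that defines $\Ac(X)^G$.

\begin{thm}[Theorem \ref{thm:dgm}]\label{intro:dgm}
Let $X\to X'$ be a $G$-map between spaces as in Theorem \ref{intro:main}. Suppose that for every prime $p$ and every nontrivial $p$-subgroup $P$, the map $(X^\wedge_p)^{hP}\to(X'^\wedge_p)^{hP}$ is an equivalence on fundamental groupoids. Then the cyclotomic trace gives a cartesian square
\[
\begin{tikzcd}
\Ac(X)^G\ar[r]\ar[d]&\TC_G^{\mathrm{coarse}}(X)\ar[d]\\
\Ac(X')^G\ar[r]&\TC_G^{\mathrm{coarse}}(X').
\end{tikzcd}
\]
\end{thm}

For finite $G$-CW complexes it is enough that the maps $X^P\to X'^P$ be equivalences on fundamental groupoids. In good cases more is true: the singular part of coarse $A$-theory \emph{is} topological cyclic homology.

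\begin{thm}[Theorem \ref{thm:cartan}]\label{intro:cartan}
Let $G$ be a $p$-group. Let $X$ be a simply connected finite $G$-CW complex such that every component of every fixed set is simply connected. After $p$-completion there is a cartesian square
\[
\begin{tikzcd}
A_G(X)^G\ar[r]\ar[d,"\mathrm{Cartan}"']&\bigoplus_{(P)\neq1}A(X^P_{hWP})\ar[d,"\mathrm{trace}"]\\
\Ac(X)^G\ar[r]&\bigoplus_{(P)\neq1}\tau_{\geq0}\TC(X^P_{hWP}).
\end{tikzcd}
\]
\end{thm}

In \cite[\S8.1]{CGK} an equivalence $\Ac(X)\simeq K_G(\Sigma^\infty_G\Omega X_+)$ is quoted from work in preparation. Its right side is built from spectra with $G$-action rather than spaces. Our calculation shows that this statement cannot hold as it is given there.

\begin{thm}[Corollary \ref{cor:point} and Theorem \ref{thm:stable}]\label{intro:stable}
For every nontrivial finite group $G$, the group $\pi_0^G\Ac(*)$ is finitely generated and the group $\pi_0^GK_G(\bS)$ is uncountable.
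\end{thm}

The idea behind Theorem \ref{intro:main} is that a homotopy action on a \emph{space} does remember its fixed points, after completion at $p$. This is the Sullivan conjecture, proved by Miller, Lannes, and Carlsson \cite{Miller,Lannes,Carlsson}. The use of Lannes' theory to do Smith theory for homotopy actions is due to Dwyer and Wilkerson \cite{DW1,DW2}. Its formulation for $p$-profinite spaces comes from Morel \cite{Morel} and from Lurie's lectures \cite{Lurie}. Section \ref{sec:smith} repackages these ideas. We combine them with the method of killing homology by equivariant cells, which goes back to Wall and Oliver \cite{Wall,Oliver}.

There are two new steps. We show that cells $G/P$ of prime power isotropy generate the whole category. We also show that, once free cells are divided out, these cells corepresent the $p$-profinite fixed points.

The arguments allow a finite fundamental group. We do not treat infinite fundamental groups, for which the spaces to which we would apply Lannes' theory are no longer of finite type.

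\subsection{Organization}
Section \ref{sec:background} collects background on coarse $A$-theory, towers of $p$-finite spaces, Lannes' functor, and the cyclotomic trace. Section \ref{sec:smith} develops the Smith theory we need. In Section \ref{sec:fixed} we construct fixed point functors on retractive spaces and use them to compute mapping spectra. Theorem \ref{intro:main} is proved in Section \ref{sec:sequence}, and Theorems \ref{intro:dgm} and \ref{intro:cartan} in Section \ref{sec:trace}. Section \ref{sec:stable} contains the comparison with $K_G(\bS)$.

\section{Background}\label{sec:background}

\subsection{Coarse equivariant $A$-theory}
Spaces are homotopy types. A $G$-space is a functor from $BG$ to spaces, except when we speak of $G$-CW complexes. A retractive space $X\to Y\to X$ is \emph{homotopy finite} if it is a retract of a finite relative cell complex. Let $\cR$ be the $\infty$-category of retractive $G$-spaces over $X$ that are homotopy finite after forgetting the action.

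By \cite[Proposition 3.1]{MM1}, the spectrum $\Ac(X)^G$ is the $K$-theory of a Waldhausen category whose localization is $\cR$. It is therefore the $K$-theory of $\cR$ \cite[\S7]{BGT}. Fiberwise suspension induces $-1$ on $K$-theory, so we may pass to the Spanier--Whitehead category
\[
\cC=\colim\big(\cR\xrightarrow{\Sigma}\cR\xrightarrow{\Sigma}\cdots\big).
\]
This is a stable $\infty$-category, and each of its objects is a desuspension of an object of $\cR$. Its mapping spectra satisfy
\[
\pi_j\hom_\cC(Y,Y')=\colim_n\pi_{j+n}\Map_\cR(Y,\Sigma^nY').
\]
A functor from $\cR$ to a stable $\infty$-category that preserves finite colimits extends uniquely to an exact functor on $\cC$.

From now on $K$ denotes nonconnective $K$-theory, and we set $\Ac(X)^G=K(\cC)$ and $\TC^{\mathrm{coarse}}_G(X)=\TC(\cC)$. By cofinality, the connective spectrum of \cite{MM1} maps to $K(\cC)$ by an isomorphism on $\pi_n$ for $n\geq1$ and an injection on $\pi_0$.

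\medskip
\noindent\textbf{Standing hypothesis.} \emph{The space $X$ is connected, $\pi_1X$ is finite, and all homotopy groups of $X$ are finitely generated.}
\medskip

Put $B=X_{hG}$, $\Gamma=\pi_1B$ and $N=\pi_1X\trianglelefteq\Gamma$. Let $U$ be the universal cover of $B$, with its action of the finite group $\Gamma$. If $X$ is simply connected, then $U=X$, $\Gamma=G$ and $N=1$. We identify $\cR$ with the $\infty$-category of retractive $\Gamma$-spaces $Y$ over $U$ which, as $N$-spaces, are retracts of finite free relative $N$-complexes. For such $Y$ the group $H_*(Y,U;\Z)$ is finitely generated. The homology of $Y$ and of the fibers of $Y\to U$ is finitely generated in each degree.

\begin{defn}
Let $P\leq\Gamma$ with $P\cap N=1$, and let $x\in U^{hP}=\Map_\Gamma(\Gamma/P,U)$. The \emph{cell} $e_{P,x}\in\cR$ is $U\sqcup\Gamma/P$, with retraction given by $x$.
\end{defn}

The fiber $Y_x$ of $Y\to U$ over $x$ is a pointed $P$-space, and
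\[
\Map_\cR(e_{P,x},Y)=(Y_x)^{hP}.
\]
For $P=1$ there is one cell $e_1$ up to equivalence, and its endomorphism ring in $\cC$ is $\bS[\Omega B]$. Let $\Cf\subset\cC$ be the thick subcategory generated by $e_1$. Its idempotent completion is $\Perf(\bS[\Omega B])$. We write $\Cb=\cC/\Cf$ for the Verdier quotient.

\begin{lem}\label{lem:free}
Let $Y\in\cR$. If $C_*(Y,U;\F_p)$ is perfect over $\F_p[\Gamma]$ for every prime $p$, then $Y\in\Cf$.
\end{lem}
\begin{proof}
Modulo perfect complexes, $C_*(Y,U;\Z)$ is a shift of a $\Z[\Gamma]$-lattice $M$. Each $M/p$ is perfect, hence projective, since $\F_p[\Gamma]$ is self-injective. So $M$ is projective \cite{Rim} and $C_*(Y,U;\Z)$ is perfect. Then $\Sigma^2(Y\vee\Sigma Y)$ has simply connected fibers and vanishing finiteness obstruction. By Wall's argument \cite{Wall} it is built from finitely many free cells.
\end{proof}

\subsection{Towers of $p$-finite spaces}
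Fix a prime $p$, and let $H^*$ denote cohomology with coefficients in $\F_p$. A space is \emph{$p$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of them finite $p$-groups. For a tower $T=\{T_s\}$ of $p$-finite spaces we put $H^*(T)=\colim_sH^*(T_s)$, and likewise for cochains. If a finite $p$-group $P$ acts on $T$, then $T^{hP}=\{T_s^{hP}\}$ is again a tower of $p$-finite spaces.

Let $Z$ be a space whose cohomology is finite in each degree. We write $\widehat Z$ for the truncated Bousfield--Kan tower $\widehat Z_s=\tau_{\leq s}(\F_p)_sZ$ \cite{BK}. It is a functorial tower of $p$-finite spaces with limit $Z^\wedge_p$, and $H^*(\widehat Z)\cong H^*(Z)$. Its terms are simply connected if $Z$ is. For a map $Z\to U$ and a point $x$ of $U$, the map of towers
\begin{equation}\label{eq:fiber}
\widehat{Z_x}\longrightarrow\big\{\fib_x(\widehat Z_s\to\widehat U_s)\big\}
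\end{equation}
is a cohomology isomorphism. Indeed $U$ is simply connected, so by the Eilenberg--Moore theorem both sides have cochains $C^*Z\otimes_{C^*U}\F_p$.

For a pointed tower we set $\widehat\Sigma^\infty T=\lim_s(\Sigma^\infty T_s)^\wedge_p$. We need profinite forms of the Hurewicz and Freudenthal theorems.

\begin{lem}\label{lem:hurewicz}
Let $\{E_s\}$ be a tower of uniformly bounded below spectra with finitely generated homotopy groups. Put $E=\lim_s(E_s)^\wedge_p$ and $H^j=\colim_sH^j(E_s)$. If $H^j=0$ for $j<m$, then $\pi_jE=0$ for $j<m$ and $\pi_m(E)/p\cong\Hom(H^m,\F_p)$.
\end{lem}
\begin{proof}
Limits of compact groups are exact, so $\pi_jE=\lim_s\pi_j(E_s)^\wedge_p$. Suppose inductively that $\pi_jE=0$ for $j<k$. For such $j$ the towers of finite groups $\pi_j(E_s)/p$ and $\pi_j(E_s)[p]$ have zero limit, so they are pro-zero. Hence $\colim_sH^*(\tau_{<k}E_s)=0$. It follows that $H^k=\colim_s\Hom(\pi_kE_s,\F_p)$, whose dual is $\pi_k(E)/p$. If $k<m$ this vanishes, and so does the pro-$p$ group $\pi_kE$.
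\end{proof}

In particular a map of pointed towers that is a cohomology isomorphism induces an equivalence on $\widehat\Sigma^\infty$.

\begin{lem}\label{lem:freudenthal}
Let $T$ be a pointed tower of $p$-finite spaces with $\widetilde H^j(T)=0$ for $j<n$, where $n\geq2$. Then $\lim_sT_s\to\Omega^\infty\widehat\Sigma^\infty T$ is an isomorphism on $\pi_j$ for $j<2n-1$.
\end{lem}
\begin{proof}
The same induction shows that the towers $\{\pi_jT_s\}$ are pro-trivial for $j<n$. For $j=1$ one uses that a nontrivial pro-$p$ group maps onto $\Z/p$. We may therefore replace each $T_s$ by its $(n-1)$-connected cover and apply the Freudenthal theorem termwise.
\end{proof}

\subsection{Lannes' functor}
Let $C$ be a group of order $p$. The functor $M\mapsto H^*(BC)\otimes M$, from unstable modules over the Steenrod algebra to unstable $H^*(BC)$-modules, has a left adjoint $\Fix$.

\begin{thm}\label{thm:lannes}\leavevmode
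\begin{enumerate}
\item \textup{\cite[Chapter 4]{Lannes}} The functor $\Fix$ is exact and commutes with suspension.
\item \textup{\cite{Lannes,Morel}} For a $p$-finite $C$-space $T$, the map $\Fix H^*_C(T)\to H^*(T^{hC})$ adjoint to evaluation is an isomorphism.
\item \textup{\cite{DW1,LZ}} If $M$ is finitely generated over $H^*(BC)$, then $\Fix M$ is finite, and the unit $M\to H^*(BC)\otimes\Fix M$ has finite kernel and cokernel.
\end{enumerate}
\end{thm}

\subsection{The cyclotomic trace}
The fiber $\Kinf$ of the cyclotomic trace $K\to\TC$ is a localizing invariant of small stable $\infty$-categories. We use two theorems about it. The first is due to Dundas, Goodwillie, and McCarthy for rings \cite{DGM}, and to Elmanto and Sosnilo in general \cite{ES}.

\begin{thm}\label{thm:truncating}
Let $\mathcal D$ and $\mathcal D'$ be stable $\infty$-categories, each generated as a thick subcategory by a set of objects between which all mapping spectra are connective. Suppose an exact functor $\mathcal D\to\mathcal D'$ matches up the generators and induces isomorphisms on $\pi_0$ of these mapping spectra. Then it induces an equivalence on $\Kinf$.
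\end{thm}

\begin{thm}[{Hesselholt--Madsen \cite{HM}}]\label{thm:hm}
For a finite group $\pi$, the trace exhibits the $p$-completed connective $K$-theory of $\Z_p[\pi]$ as the connective cover of the $(-1)$-connective spectrum $\TC(\Z_p[\pi])^\wedge_p$.
\end{thm}

\section{Smith theory for homotopy actions}\label{sec:smith}

In this section we record what Theorem \ref{thm:lannes} says about actions of arbitrary finite groups. A \emph{pair} $(T,T')$ is a map $T'\to T$ of towers of $p$-finite spaces.

\begin{prop}\label{prop:smith}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item If a map of pairs with $P$-action is a cohomology isomorphism, so is the induced map on $P$-homotopy fixed points.
\item If $H^*(T,T')$ is finite, so is $H^*(T^{hP},T'^{hP})$.
\item Suppose $P$ has order $p$, that $H^*(T,T')$ is finite, and that $H^*(T^{hP},T'^{hP})=0$. Then $H^*_P(T,T')$ is finite.
\end{enumerate}
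\end{prop}
\begin{proof}
First let $P=C$ have order $p$. The long exact sequence of a pair consists of maps of unstable $H^*(BC)$-modules, the connecting maps being defined on suspensions. As a left adjoint, $\Fix$ commutes with the colimit over $s$. So Theorem \ref{thm:lannes}(1), (2) and the five lemma give a natural isomorphism
\[
\Fix H^*_C(T,T')\cong H^*(T^{hC},T'^{hC}).
\]
Consider the spectral sequence $H^*(C;H^*(T,T'))\Rightarrow H^*_C(T,T')$. It shows that a cohomology isomorphism is an isomorphism on $H^*_C$, which proves (1). It also shows that $H^*_C(T,T')$ is finitely generated when $H^*(T,T')$ is finite. Now (2) and (3) follow from Theorem \ref{thm:lannes}(3).

For general $P$, choose a central subgroup $C$ of order $p$ and induct, using $T^{hP}=(T^{hC})^{h(P/C)}$.
\end{proof}

By (1), the functor $Z\mapsto C^*(\widehat Z^{hP})$ takes pushouts of $P$-spaces to pullbacks. On a finite $P$-set $S$ its value is $C^*(S^P)$, by (1) applied to $S\to\widehat S$. Induction over cells gives the Sullivan conjecture in the following form.

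\begin{cor}\label{cor:sullivan}
For a finite $P$-CW complex $Z$, the map $Z^P\to\widehat Z^{hP}$ is a cohomology isomorphism.
\end{cor}

The next result replaces the fact that the chains of a free complex are free.

\begin{prop}\label{prop:perfect}
Let a finite group $W$ act on a pair $(T,T')$ with finite cohomology. Suppose that $H^*(T^{hC},T'^{hC})=0$ for every subgroup $C\leq W$ of order $p$. Then $D=C^*(T,T')$ is perfect over $\F_p[W]$.
\end{prop}
\begin{proof}
Modulo perfect complexes, $D$ is a shift of a finite module. By Chouinard's theorem \cite{Chouinard} we may therefore assume that $W$ is an elementary abelian $p$-group. The support variety $V\subset W\otimes\overline\F_p$ of $D$ is then the support of $H^*(W;D)=H^*_W(T,T')$ over the polynomial part of $H^*(BW)$.

By the Cartan formula, the annihilator of this module is closed under the Steenrod powers. By Serre's theorem \cite{Serre}, $V$ is a union of subspaces $W'\otimes\overline\F_p$ with $W'\leq W$. For $C$ of order $p$, the intersection of $V$ with $C\otimes\overline\F_p$ is the support variety of the restriction of $D$ to $C$ \cite{AS}. This is zero by Proposition \ref{prop:smith}(3). Hence $V=0$, and $D$ is perfect.
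\end{proof}

Finally we compare homotopy fixed points before and after completion.

\begin{lem}\label{lem:arith}
Let $P$ be a finite $p$-group. Let $Z$ be a $k$-connected $P$-space with finitely generated homotopy groups, where $k\geq1$. Then the map $Z^{hP}\to(Z^\wedge_p)^{hP}$ is $k$-connected.
\end{lem}
\begin{proof}
A fiber $\Theta$ of $Z\to Z^\wedge_p$ is $(k-1)$-connected. The group $\pi_j\Theta$ is an abelian extension of $\mathrm{Tor}(\pi_jZ,\Z_p/\Z)$ by $\pi_{j+1}Z\otimes\Z_p/\Z$, so it is a $\Z[1/p]$-module. Thus $P$ has no higher cohomology with coefficients in $\pi_j\Theta$. By obstruction theory the fibers $\Theta^{hP}$ of the map in question are nonempty and $(k-1)$-connected.
\end{proof}

\section{Fixed points of retractive spaces}\label{sec:fixed}

In this section we attach to each object of $\cC$ a fixed point chain complex and a fixed point spectrum. We then show that the spectrum is a mapping spectrum in $\Cb$.

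Let $P\leq\Gamma$ be a nontrivial $p$-subgroup. Put $W=N_\Gamma(P)/P$ and $F=\widehat U^{hP}$. By Lemma \ref{lem:arith} and the finiteness of the homotopy groups of each $F_s$,
\[
\pi_0U^{hP}=\pi_0(U^\wedge_p)^{hP}=\lim_s\pi_0F_s.
\]
For $x\in U^{hP}$, let $F_{s,x}$ be the component of $F_s$ that contains the image of $x$. Let $W_x\leq W$ be the stabilizer of the class of $x$ in $\pi_0U^{hP}$.

\begin{defn}
For $Y\in\cR$, let $h_P(Y)$ be the $\F_p$-linear dual of $C^*(\widehat Y^{hP},F)$. Let $h_{P,x}(Y)$ be the dual of
\[
\colim_sC^*\big(\widehat Y_s^{hP}\times_{F_s}F_{s,x},\,F_{s,x}\big).
\]
These are complexes over $\F_p[W]$ and $\F_p[W_x]$ respectively. Finally let
\[
\Lambda_{P,x}(Y)=\widehat\Sigma^\infty\big(\widehat{Y_x}{}^{hP}\big).
\]
\end{defn}

By Proposition \ref{prop:smith}(2), $H^*(\widehat Y^{hP},F)$ is finite. It is a module over $H^0(F)$, the ring of locally constant functions on $\lim_s\pi_0F_s$. So it is the direct sum of its stalks, and only finitely many of them are nonzero. In other words,
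\[
h_P(Y)\simeq\bigoplus_{x\in\pi_0U^{hP}}h_{P,x}(Y).
\]
The group $W$ permutes the summands, and $h_{P,x}(Y)$ is a $W_x$-equivariant summand of $h_P(Y)$.

The functors $h_P$, $h_{P,x}$ and $\Lambda_{P,x}$ preserve finite colimits. This follows from Proposition \ref{prop:smith}(1), together with Lemma \ref{lem:hurewicz} in the case of $\Lambda_{P,x}$. They therefore extend to exact functors on $\cC$. The inclusion of the fiber and the Hurewicz map give a natural transformation $\Lambda_{P,x}\to h_{P,x}$.

\begin{lem}\label{lem:cells}\leavevmode
\begin{enumerate}
\item We have $h_P(e_{Q,y})=0$ unless $P$ is subconjugate to $Q$. In particular $h_P$ vanishes on $\Cf$.
\item We have $h_{P,x}(e_{P,y})=0$ unless $x$ and $y$ have the same class in $\pi_0(U^{hP})/W$. The complex $h_{P,x}(e_{P,x})$ is the free module $\F_p[W_x]$ in degree $0$, generated by the identity coset.
\item If $P\cap N\neq1$, then $h_P$ vanishes on $\cC$.
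\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be a finite $\Gamma$-set over $U$. By Proposition \ref{prop:smith}(1), $h_P(U\sqcup S)=\F_p[S^P]$. Each element of $S^P$ lies in the summand indexed by its image in $\pi_0U^{hP}$. This gives (1) and (2).

For (3), choose a subgroup $C\leq P\cap N$ of order $p$ that is central in $P$. As an $N$-space, any $Y\in\cR$ is a retract of a finite free complex, so $h_C(Y)=0$. Now apply Proposition \ref{prop:smith}(1) to the action of $P/C$ on $\widehat U^{hC}\to\widehat Y^{hC}$.
\end{proof}

\begin{lem}\label{lem:relhur}
Let $Y\in\cC$, and suppose that $H_j(h_{P,x}Y)=0$ for $j<m$. Then $\pi_j\Lambda_{P,x}(Y)=0$ for $j<m$, and the map $\pi_m\Lambda_{P,x}(Y)\to H_m(h_{P,x}Y)$ is surjective.
\end{lem}
\begin{proof}
After a shift we may assume that $Y\in\cR$. Let $V_s$ be the fiber of $\widehat Y_s^{hP}\to F_s$ over $x$, and put $\cH^j=\colim_s\widetilde H^j(V_s)$. Homotopy fixed points commute with fibers. So by \eqref{eq:fiber} and Proposition \ref{prop:smith}(1), $\cH^*$ is the reduced cohomology of $\widehat{Y_x}{}^{hP}$. The colimit of the Serre spectral sequences has
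\[
E_2^{i,j}=\colim_sH^i\big(F_{s,x};\widetilde H^j(V_s)\big),
\]
and it converges to the dual of $H_*(h_{P,x}Y)$. If $\cH^j=0$, then each finite group $\widetilde H^j(V_s)$ maps to zero at a later stage, and the $j$-th row vanishes. If every $\cH^j$ is zero we are done by Lemma \ref{lem:hurewicz}.

Otherwise let $k$ be minimal with $\cH^k\neq0$. The abutment vanishes in degrees below $k$, and in degree $k$ it is
\[
\colim_s\widetilde H^k(V_s)^{\pi_1F_{s,x}}\subset\cH^k.
\]
We claim that this subgroup is nonzero. Choose $s$ such that $\widetilde H^k(V_s)$ has nonzero image in $\cH^k$. For large $s'$, its image $I$ in $\widetilde H^k(V_{s'})$ injects into $\cH^k$. Then $I$ is a nonzero representation over $\F_p$ of the $p$-group $\pi_1F_{s',x}$, so it has a nonzero fixed vector. This proves the claim, and it follows that $k\geq m$.

By Lemma \ref{lem:hurewicz}, $\Lambda_{P,x}(Y)$ is $m$-connective and $\pi_m\Lambda_{P,x}(Y)/p$ is dual to $\cH^m$. The degree $m$ part of the abutment injects into $\cH^m$. Dualizing gives the surjection.
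\end{proof}

In particular $\Lambda_{P,x}(Y)=0$ whenever $h_{P,x}(Y)=0$. So $h_P$, $h_{P,x}$ and $\Lambda_{P,x}$ all descend to $\Cb$.

Now suppose that $P\cap N=1$. For $Y\in\cR$ there are natural maps
\begin{equation}\label{eq:eta}
\Map_\cR(e_{P,x},Y)=(Y_x)^{hP}\longrightarrow\big((Y_x)^\wedge_p\big)^{hP}\longrightarrow\Omega^\infty\Lambda_{P,x}(Y).
\end{equation}
The image of the identity of $e_{P,x}$ defines, by the Yoneda lemma, a transformation $\eta\colon\hom_\cC(e_{P,x},-)\to\Lambda_{P,x}$ that extends \eqref{eq:eta}. The composite of $\eta$ with $\Lambda_{P,x}\to h_{P,x}$ sends a map $f$ to the image under $f$ of the generator in Lemma \ref{lem:cells}(2).

\begin{thm}\label{thm:corep}
Let $P$ be a nontrivial $p$-subgroup with $P\cap N=1$. Then $\eta$ induces a natural equivalence
\[
\hom_{\Cb}(e_{P,x},Y)\simeq\Lambda_{P,x}(Y).
\]
\end{thm}
\begin{proof}
First let $Y\in\cR$ have $k$-connected fibers. We claim that
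\[
\eta\colon\pi_j\hom_\cC(e_{P,x},Y)\to\pi_j\Lambda_{P,x}(Y)
\]
is bijective for $j<k$. This map is the colimit over $n$ of the effect on $\pi_{j+n}$ of \eqref{eq:eta} for $\Sigma^nY$. The first map in \eqref{eq:eta} is then $(n+k)$-connected, by Lemma \ref{lem:arith}. By exactness, the reduced cohomology of $\widehat{\Sigma^nY_x}{}^{hP}$ vanishes in degrees below $n$. So by Lemma \ref{lem:freudenthal} the second map is bijective on $\pi_{j+n}$ for large $n$. This proves the claim.

Mapping spectra in a Verdier quotient are given by
\[
\hom_{\Cb}(e_{P,x},Y)=\colim_{Y\to Y'}\hom_\cC(e_{P,x},Y'),
\]
a filtered colimit over the maps with cofiber in $\Cf$ \cite[Theorem I.3.3]{NS}. All of these maps induce equivalences on $\Lambda_{P,x}$.

Any $Y'$ is a desuspension of an object of $\cR$ with simply connected fibers. The homotopy groups of these fibers are finitely generated. Hence, by attaching finitely many free cells, we can make the fibers as highly connected as we like. So for fixed $j$, each $Y'$ in the diagram maps to an object on which $\eta$ is bijective on $\pi_j$. Therefore the colimit of $\eta$ is bijective on $\pi_j$.
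\end{proof}

\section{A tom Dieck sequence}\label{sec:sequence}

In this section we determine $\Cb$. Call $e_{P,x}$ a \emph{singular cell} if $P$ is nontrivial of prime power order. Recall that $P\cap N=1$ for every cell.

\begin{thm}\label{thm:generate}
The singular cells generate $\Cb$ as a thick subcategory.
\end{thm}
\begin{proof}
Let $\cT$ be the thick subcategory that they generate. Consider sets $\mathcal F$ of nontrivial subgroups of $\Gamma$ of prime power order that are closed under conjugation and under passage to nontrivial subgroups. We prove the following by induction on the size of $\mathcal F$: if $h_Q(Y)=0$ for all nontrivial $Q\notin\mathcal F$ of prime power order, then $Y\in\cT$. The theorem is the case of the largest $\mathcal F$.

If $\mathcal F$ is empty, then $Y\in\Cf$ by Proposition \ref{prop:perfect} and Lemma \ref{lem:free}. So $Y$ is zero in $\Cb$.

Otherwise let $P$ be maximal in $\mathcal F$, say a $p$-group. If $h_P(Y)=0$, we remove the conjugates of $P$ from $\mathcal F$ and are done. So we may assume that $P\cap N=1$, by Lemma \ref{lem:cells}(3). A subgroup of $W$ of order $p$ has the form $Q/P$ with $Q\notin\mathcal F$, and $(\widehat Y^{hP})^{h(Q/P)}=\widehat Y^{hQ}$. By Proposition \ref{prop:perfect}, $h_P(Y)$ is perfect over $\F_p[W]$. Hence each $h_{P,x}(Y)$ is perfect over $\F_p[W_x]$. Since $\cT$ is closed under retracts, we may replace $Y$ by $Y\oplus\Sigma Y$. Then each $h_{P,x}(Y)$ has class zero in $K_0(\F_p[W_x])$.

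Fix $x$ with $h_{P,x}(Y)\neq0$, and let this complex have projective amplitude in $[m,m']$. By Lemma \ref{lem:relhur} and Theorem \ref{thm:corep}, each class in $H_m(h_{P,x}Y)$ is the image of the generator under some map $\Sigma^me_{P,x}\to Y$ in $\Cb$. So each homomorphism $\F_p[W_x]^r\to H_m(h_{P,x}Y)$ is induced by a map
\[
\Sigma^me_{P,x}^{\oplus r}\to Y.
\]
If $m<m'$, we realize a surjection in this way and replace $Y$ by the cofiber. The amplitude now lies in $[m+1,m']$, and the class in $K_0$ has changed by the class of a free module.

After finitely many steps $h_{P,x}(Y)$ is a projective module in a single degree, and its class is a multiple of $[\F_p[W_x]]$. By the Krull--Schmidt theorem it is free. We realize a basis and pass to the cofiber once more. Then $h_{P,x}(Y)=0$, and so $h_{P,wx}(Y)=0$ for all $w\in W$.

By Lemma \ref{lem:cells}, these steps do not change $h_{P,y}$ for $y$ outside the orbit of $x$. Nor do they change $h_Q$ for $Q\notin\mathcal F$. Only finitely many orbits need to be treated. We obtain an object $Y'$, which differs from $Y$ by finitely many singular cells, with $h_P(Y')=0$ and $h_Q(Y')=0$ for $Q\notin\mathcal F$. By induction $Y'\in\cT$, and hence $Y\in\cT$.
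\end{proof}

It remains to identify the endomorphisms of the cells.

\begin{defn}\label{def:ring}
For a singular cell $e_{P,x}$ with $P$ a $p$-group, define
\[
R_{P,x}=\bS_p[[\Omega_xU^{hP}_{hW}]]:=\lim_s\bS\big[\Omega_x\big((F_s)_{hW}\big)\big]^\wedge_p .
\]
\end{defn}

The homotopy groups in this tower are compact. So $R_{P,x}$ is connective, and $\pi_0R_{P,x}$ is the completed group ring $\Z_p[[\pi]]$ of a profinite group that sits in an extension
\begin{equation}\label{eq:pi}
1\to\pi_1\big((U^\wedge_p)^{hP},x\big)\to\pi\to W_x\to1.
\end{equation}

\begin{prop}\label{prop:ring}
There is a natural equivalence of ring spectra $\End_{\Cb}(e_{P,x})\simeq R_{P,x}$.
\end{prop}
\begin{proof}
Put $S=\Gamma/P\times_U\{x\}$, so that the fiber of $e_{P,x}$ over $x$ is $S_+$. The space $S^{hP}$ is the space of self-maps of the $\Gamma$-space $\Gamma/P$ over $U$. As a monoid it is $\Omega_x(U^{hP}_{hW})$, because $W$ is the group of self-maps of $\Gamma/P$. This gives a ring map
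\begin{equation}\label{eq:ringmap}
\bS[\Omega_xU^{hP}_{hW}]\longrightarrow\End_{\Cb}(e_{P,x}),
\end{equation}
natural in $U$. By Theorem \ref{thm:corep}, its underlying map of spectra is the canonical map
\[
\Sigma^\infty_+S^{hP}\to\widehat\Sigma^\infty_+\big(\widehat S^{hP}\big).
\]
If $U$ is $p$-finite then so is $S$. In that case Proposition \ref{prop:smith}(1) and Lemma \ref{lem:hurewicz} show that \eqref{eq:ringmap} is $p$-completion.

In general, each $\widehat U_s$ is a simply connected $p$-finite $\Gamma$-space, so everything above applies with $\widehat U_s$ in place of $U$. Pushout along $U\to\widehat U_s$ preserves cells. By the case just treated, it induces compatible ring maps
\[
\End_{\Cb}(e_{P,x})\to\bS\big[\Omega_x((F_s)_{hW})\big]^\wedge_p.
\]
On underlying spectra, the map to the limit is obtained by applying $\widehat\Sigma^\infty_+((-)^{hP})$ to the map of towers $\widehat S\to\{\Gamma/P\times_{\widehat U_s}\{x\}\}$. This is a cohomology isomorphism by \eqref{eq:fiber}. So the map to the limit is an equivalence, again by Proposition \ref{prop:smith}(1) and Lemma \ref{lem:hurewicz}.
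\end{proof}

Let $\mathcal I$ be a set of representatives for the $\Gamma$-conjugacy classes of pairs $(P,x)$, where $P\leq\Gamma$ is nontrivial of prime power order, $P\cap N=1$, and $x\in\pi_0U^{hP}$.

\begin{thm}\label{thm:main}
Let $G$ be a finite group, and let $X$ be a connected $G$-space with finite fundamental group and finitely generated homotopy groups. The idempotent completion of $\Cb$ has a finite semiorthogonal decomposition, natural in $X$ for maps that are isomorphisms on $\pi_1$, whose pieces are
\[
\cT_n=\bigoplus_{(P,x)\in\mathcal I,\ |P|=n}\Perf(R_{P,x}).
\]
Hence for every localizing invariant $E$ there is a fiber sequence
\[
E(\bS[\Omega X_{hG}])\to E(\cC)\to\bigoplus_nE(\cT_n).
\]
In particular there is a fiber sequence
\[
A(X_{hG})\longrightarrow\Ac(X)^G\longrightarrow\bigoplus_{(P,x)\in\mathcal I}K(R_{P,x}).
\]
\end{thm}
\begin{proof}
Conjugate pairs give equivalent cells. Let $(P,x)$ and $(Q,y)$ be distinct elements of $\mathcal I$ with $|P|\geq|Q|$. Then $h_{P,x}(e_{Q,y})=0$ by Lemma \ref{lem:cells}. By Lemma \ref{lem:relhur} and Theorem \ref{thm:corep},
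\[
\hom_{\Cb}(e_{P,x},e_{Q,y})=0.
\]
Let $\cT_n$ be generated by the singular cells with $|P|=n$. The vanishing shows that $\cT_n$ is the orthogonal sum of the subcategories generated by the individual cells, and these are identified by Proposition \ref{prop:ring}. It also shows that there are no nonzero maps from $\cT_n$ to $\cT_{n'}$ for $n>n'$. By Theorem \ref{thm:generate} the $\cT_n$ generate.

The fiber sequence comes from the Verdier sequence $\Cf\to\cC\to\Cb$. The last statement follows because $K$-theory commutes with filtered colimits.
\end{proof}

Applying the theorem to subgroups $H\leq G$ gives all the fixed point spectra $\Ac(X)^H$. Unlike the genuine case, the free part does not split off.

\begin{exmp}\label{ex:Q8}
Let $G=Q_8$ and $X=*$. The summand for $P=G$ is $K(\bS^\wedge_2)$. Consider the self-map of degree $3$ of the sphere with trivial action. It represents $3\in\Z_2^\times=K_1(\bS_2^\wedge)$. Its cofiber lies in $\Cf$, and the chain complex of this cofiber is the trivial module $\Z/3$. So the boundary map sends $3$ to $\pm[\Z/3]\in K_0(\Z[Q_8])$. This is the Swan class, which is nonzero \cite{Martinet}.
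\end{exmp}

\section{The cyclotomic trace for coarse $A$-theory}\label{sec:trace}

We now apply Theorem \ref{thm:main} to the fiber of the cyclotomic trace.

\begin{thm}\label{thm:dgm}
Let $X\to X'$ be a $G$-map between spaces as in Theorem \ref{thm:main} that is an isomorphism on $\pi_1$. Let $U\to U'$ be the induced $\Gamma$-map of universal covers. Suppose that
\[
(U^\wedge_p)^{hP}\to(U'^\wedge_p)^{hP}
\]
is an equivalence on fundamental groupoids for every prime $p$ and every nontrivial $p$-subgroup $P\leq\Gamma$ with $P\cap N=1$. Then the square
\[
\begin{tikzcd}
\Ac(X)^G\ar[r]\ar[d]&\TC_G^{\mathrm{coarse}}(X)\ar[d]\\
\Ac(X')^G\ar[r]&\TC_G^{\mathrm{coarse}}(X')
\end{tikzcd}
\]
is cartesian.
\end{thm}
\begin{proof}
Take $E=\Kinf$ in Theorem \ref{thm:main}. The map $\bS[\Omega X_{hG}]\to\bS[\Omega X'_{hG}]$ is an isomorphism on $\pi_0$. The hypothesis identifies the index sets $\mathcal I$ for $X$ and $X'$. By \eqref{eq:pi} it also shows that the maps between the connective rings $R_{P,x}$ are isomorphisms on $\pi_0$. So Theorem \ref{thm:truncating} applies to $\Cf$ and to each $\cT_n$.
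\end{proof}

\begin{rem}
Let $X$ be a simply connected finite $G$-CW complex. By Corollary \ref{cor:sullivan}, $(X_p^\wedge)^{hP}$ has the same components as $X^P$, and its fundamental groups are the pro-$p$ completions of those of $X^P$. So for such complexes the hypothesis can be checked on fixed sets.

The hypothesis cannot be replaced by any amount of underlying connectivity. Let $G=C_p$, let $X$ be a free $G$-sphere of large dimension, and let $X'$ be a point. The map on $\Kinf$ then has cofiber $\Kinf(\bS_p^\wedge)$, which is nonzero.
\end{rem}

For a space $Z$ we write $\TC(Z)$ for the sum, over the components of $Z$, of the spectra $\TC(\bS[\Omega_zZ])$. Its $p$-completion is described in terms of the free loop space of $Z$ in \cite{BHM}.

\begin{thm}\label{thm:cartan}
Let $X$ be a simply connected finite $G$-CW complex. Suppose that for each nontrivial $p$-subgroup $P$ the components of $X^P$ are simply connected.
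\begin{enumerate}
\item For each such $P$ the cyclotomic trace induces an equivalence
\[
\bigoplus_{x\in\pi_0(X^{hP})/WP}K(R_{P,x})^\wedge_p\simeq\tau_{\geq0}\big(\TC(X^P_{hWP})^\wedge_p\big).
\]
\item If $G$ is a $p$-group, the square of Theorem \ref{intro:cartan} is cartesian after $p$-completion, and its right-hand map lifts the cyclotomic trace. The fiber of the Cartan map is $p$-adically equivalent to
\[
\bigoplus_{(P,x)\in\mathcal I}\fib\big(K(\Z[W_x])\to K(\Z_p[W_x])\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Corollary \ref{cor:sullivan}, $\pi_0X^P=\pi_0X^{hP}$. Moreover the component $X^P_x$ maps to the tower $\{F_{s,x}\}$ by a cohomology isomorphism. Since $X^P_x$ is simply connected, the tower $\{\pi_1F_{s,x}\}$ is pro-trivial. By the Eilenberg--Moore theorem the map on loop spaces is also a cohomology isomorphism.

Put $R^0_{P,x}=\bS[\Omega_xX^P_{hWP}]$. By Lemma \ref{lem:hurewicz}, the ring map $R^0_{P,x}\to R_{P,x}$ is $p$-completion. It therefore induces a $p$-adic equivalence on $\TC$. On $\pi_0$ it is $\Z[W_x]\to\Z_p[W_x]$.

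The negative $K$-groups of $R_{P,x}$ are those of $\Z_p[W_x]$ \cite[Theorem 9.53]{BGT}, and these vanish. To see this, choose a maximal order $\mathfrak M\supset\Z_p[W_x]$ and an ideal $I=p^r\mathfrak M$ contained in $\Z_p[W_x]$. Consider the Mayer--Vietoris sequence for $I$. The ring $\mathfrak M$ and the two finite quotient rings have no negative $K$-groups, and $K_0(\mathfrak M)\to K_0(\mathfrak M/I)$ is onto because idempotents lift. This gives the vanishing.

By Theorems \ref{thm:truncating} and \ref{thm:hm}, $\Kinf(R_{P,x})^\wedge_p$ is now concentrated in degree $-2$. Together with the connectivity of $K(R_{P,x})$, this proves (1).

For (2), let $\cC^{\mathrm{gen}}$ be the Spanier--Whitehead category of finite retractive $G$-CW complexes over $X$, so that $A_G(X)^G=K(\cC^{\mathrm{gen}})$. It is generated by the cells $e_{P,x}$ with $P\leq G$ and $x\in X^P$. The cell $e_{P,x}$ corepresents the suspension spectrum of the fiber of $Y^P\to X^P$ over $x$. So these cells are semiorthogonal, with endomorphism rings $R^0_{P,x}$. This is the source of the splitting of $A_G(X)^G$.

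The Cartan functor $\cC^{\mathrm{gen}}\to\cC$ sends cells to cells. On the subcategories generated by the free cells it is an equivalence up to retracts. On the remaining pieces it is induced by the maps $R^0_{P,x}\to R_{P,x}$, by the proof of Proposition \ref{prop:ring}. We obtain a cartesian square with right-hand map
\[
\bigoplus_{\mathcal I}K(R^0_{P,x})\to\bigoplus_{\mathcal I}K(R_{P,x}).
\]
Part (1) and the naturality of the trace identify its $p$-completion with the stated square.

Finally, both $R^0_{P,x}\to R_{P,x}$ and $\Z[W_x]\to\Z_p[W_x]$ are $p$-adic equivalences on $\TC$. So $p$-adically their relative $K$-theories are their relative $\Kinf$, and these agree by Theorem \ref{thm:truncating}.
\end{proof}

\subsection{Applications to the coarse $A$-theory of a point}
For $X=*$ we have $R_{P,x}=\bS_p^\wedge[WP]$. For example, $\TC(*)\simeq\bS\vee\Sigma\mathbb{CP}^\infty_{-1}$ after $p$-completion \cite{BHM}. So there is a $p$-adic fiber sequence
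\[
A(BC_p)\longrightarrow A^{\mathrm{coarse}}_{C_p}(*)^{C_p}\longrightarrow\bS\vee\tau_{\geq0}\Sigma\mathbb{CP}^\infty_{-1}.
\]
The fiber of the Cartan map is in this case, $p$-adically, the fiber of $K(\Z)\to K(\Z_p)$.

\begin{cor}\label{cor:point}
For every finite group $G$, the group $\pi_0^G\Ac(*)$ is finitely generated. For $n\geq1$,
\[
\pi_n^G\Ac(*)\otimes\Q\cong\Big(K_n(\Z[G])\oplus\bigoplus_p\bigoplus_{(P)}K_n(\Z_p[WP])\Big)\otimes\Q,
\]
where $(P)$ runs over the conjugacy classes of nontrivial $p$-subgroups. In particular $\pi_1^G\Ac(*)$ is uncountable if $G\neq1$.
\end{cor}
\begin{proof}
The first claim follows from Theorem \ref{thm:main}, because $K_0(\Z[G])$ and $K_0(\Z_p[WP])$ are finitely generated.

The rings $\bS[G]$ and $\bS^\wedge_p[WP]$ have finite higher homotopy groups. So their $K$-groups agree rationally with those of $\Z[G]$ and $\Z_p[WP]$ \cite{Wald78}. Rational chains define an exact functor $\cC\to\Perf(\Q[G])$, through which the map $A(BG)\to K(\Q[G])$ factors. The map $K_n(\Z[G])\to K_n(\Q[G])$ is rationally injective for $n\geq0$ \cite{Kuku}. Hence the boundary maps into $\pi_nA(BG)$ vanish rationally for $n\geq0$, and the formula follows.

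The last claim holds because $\Z_p^\times$ is a retract of $K_1(\Z_p[WP])$.
\end{proof}

\section{Comparison with the equivariant $K$-theory of the sphere}\label{sec:stable}

In this section we show that the use of spaces rather than spectra was essential. The spectrum $K_G(\bS)^G$ of \cite{CGK} is the $K$-theory of spectra with $G$-action whose underlying spectrum is finite. The suspension spectrum functor induces a map $\Ac(*)^G\to K_G(\bS)^G$. But homotopy fixed points do not commute with stabilization, and there are many stable actions that do not desuspend. The examples below are the familiar Thom spectra of $p$-adic multiples of a line bundle.

\begin{thm}\label{thm:stable}
If $G$ is a nontrivial finite group, then $\pi_0^GK_G(\bS)$ is uncountable. Hence $\Ac(*)$ and $K_G(\bS)$ are not equivalent.
\end{thm}
\begin{proof}
Choose a subgroup $C\leq G$ of prime order $p$ and a faithful complex character $L$ of $C$. Put $t=c_1(L)\in H^2(BC)$ and $\widehat H=H^*(BC)[t^{-1}]$. Let $\mathcal M$ be the category of finitely generated graded $\widehat H$-modules with an action of the Steenrod algebra that satisfies the Cartan formula. It is abelian, and its objects have finite length. A finite spectrum $E$ with $G$-action gives an object
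\[
M(E)=H^*(E_{hC})[t^{-1}]\in\mathcal M.
\]

The group $\widetilde{KU}{}^0(BC)$ is a $\Z_p$-module \cite{Atiyah}. For $\alpha\in\Z_p$, the $J$-homomorphism applied to $\alpha(L-1)$ gives an action of $C$ on the sphere spectrum, which we call $S_\alpha$. The module $M_\alpha=M(S_\alpha)$ is free over $\widehat H$ on a Thom class $u$ of degree $0$. The Bockstein of $u$ is zero, and its total Steenrod power (total square if $p=2$) is
\[
(1+t^{p-1})^\alpha u.
\]

The object $M_\alpha$ is simple. For $p=2$ this holds because $\widehat H$ is a graded field. For odd $p$, the only proper nonzero graded submodule is generated by the product of $u$ with the class of degree one, and it is not closed under the Bockstein.

An isomorphism $\Sigma^nM_\alpha\cong M_{\alpha'}$ takes the generator to a multiple of $t^{n/2}u$. Here $t^{1/2}$ denotes the class of degree one if $p=2$, and $n$ must be even if $p$ is odd. Comparing total powers gives $n=2(\alpha-\alpha')$. In particular, for fixed $\alpha$ the objects $\Sigma^nM_\alpha$ are pairwise nonisomorphic. Using Jordan--H\"older multiplicities, define
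\[
\chi_\alpha(M)=\sum_{n\in\Z}(-1)^n[M:\Sigma^nM_\alpha].
\]
This is additive on short exact sequences and changes sign under $\Sigma$. By the long exact sequence in cohomology, $E\mapsto\chi_\alpha(M(E))$ is additive on cofiber sequences. So it defines a homomorphism $\chi_\alpha\colon\pi_0^GK_G(\bS)\to\Z$.

For a given $E$, the module $M(E)$ has finitely many composition factors. Each of them is a shift of $M_\alpha$ for at most countably many $\alpha$. So each element of $\pi_0^GK_G(\bS)$ is detected by at most countably many of the $\chi_\alpha$.

On the other hand, no $\chi_\alpha$ is zero. Let $E$ be induced from $S_\alpha$. As a spectrum with $C$-action, $E$ is a sum of free summands and of $|N_G(C):C|$ twists of $S_\alpha$ by automorphisms of $C$. The free summands contribute nothing to $M(E)$, and automorphisms of $C$ fix $t^{p-1}$. Thus $\chi_\alpha(E)=|N_G(C):C|$.

Since $\Z_p$ is uncountable, so is $\pi_0^GK_G(\bS)$. The last statement follows from Corollary \ref{cor:point}.
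\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah. Characters and cohomology of finite groups. \emph{Publ. Math. IH\'ES}, 9, 1961.

\bibitem{AS} G.~S. Avrunin and L.~L. Scott. Quillen stratification for modules. \emph{Invent. Math.}, 66, 1982.

\bibitem{BGS} C.~Barwick, S.~Glasman, and J.~Shah. Spectral Mackey functors and equivariant algebraic $K$-theory, II. \emph{Tunis. J. Math.}, 2, 2020.

\bibitem{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.}, 17, 2013.

\bibitem{BHM} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen. The cyclotomic trace and algebraic $K$-theory of spaces. \emph{Invent. Math.}, 111, 1993.

\bibitem{BK} A.~K. Bousfield and D.~M. Kan. \emph{Homotopy limits, completions and localizations}. Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Carlsson} G.~Carlsson. Equivariant stable homotopy and Sullivan's conjecture. \emph{Invent. Math.}, 103, 1991.

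\bibitem{CGK} D.~Chan, T.~Gerhardt, and I.~Klang. Trace methods for equivariant algebraic $K$-theory. arXiv:2505.11327, 2025.

\bibitem{CGKW} D.~Chan, M.~Gotliboym, I.~Klang, and N.~Wisdom. Computations in equivariant topological Hochschild homology. arXiv:2608.11376, 2026.

\bibitem{Chouinard} L.~G. Chouinard. Projectivity and relative projectivity over group rings. \emph{J. Pure Appl. Algebra}, 7, 1976.

\bibitem{DGM} B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy. \emph{The local structure of algebraic $K$-theory}. Springer, 2013.

\bibitem{DW1} W.~G. Dwyer and C.~W. Wilkerson. Smith theory and the functor $T$. \emph{Comment. Math. Helv.}, 66, 1991.

\bibitem{DW2} W.~G. Dwyer and C.~W. Wilkerson. Homotopy fixed-point methods for Lie groups and finite loop spaces. \emph{Ann. of Math.}, 139, 1994.

\bibitem{ES} E.~Elmanto and V.~Sosnilo. On nilpotent extensions of $\infty$-categories and the cyclotomic trace. \emph{Int. Math. Res. Not.}, 2022.

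\bibitem{GIMM} T.~Goodwillie, K.~Igusa, C.~Malkiewich, and M.~Merling. The splitting of the stable space of equivariant $h$-cobordisms. arXiv:2611.09557, 2026.

\bibitem{HM} L.~Hesselholt and I.~Madsen. On the $K$-theory of finite algebras over Witt vectors of perfect fields. \emph{Topology}, 36, 1997.

\bibitem{HR} K.~Hilman and M.~Ramzi. Equivariant localizing motives and multiplicative norms on algebraic $K$-theory. arXiv:2603.15873, 2026.

\bibitem{Kuku} A.~Kuku. \emph{Representation theory and higher algebraic $K$-theory}. Chapman \& Hall/CRC, 2007.

\bibitem{Lannes} J.~Lannes. Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire. \emph{Publ. Math. IH\'ES}, 75:135--244, 1992.

\bibitem{LZ} J.~Lannes and S.~Zarati. Th\'eorie de Smith alg\'ebrique et classification des $H^*V$-$\mathcal U$-injectifs. \emph{Bull. Soc. Math. France}, 123, 1995.

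\bibitem{Lurie} J.~Lurie. \emph{The Sullivan conjecture}. Lecture notes for MIT course 18.917, 2007.

\bibitem{MM1} C.~Malkiewich and M.~Merling. Equivariant $A$-theory. \emph{Doc. Math.}, 24:815--855, 2019.

\bibitem{MM2} C.~Malkiewich and M.~Merling. Coassembly is a homotopy limit map. \emph{Ann. K-Theory}, 5, 2020.

\bibitem{Martinet} J.~Martinet. Modules sur l'alg\`ebre du groupe quaternionien. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 4, 1971.

\bibitem{Merling} M.~Merling. Equivariant algebraic K-theory of $G$-rings. \emph{Math. Z.}, 285, 2017.

\bibitem{Miller} H.~Miller. The Sullivan conjecture on maps from classifying spaces. \emph{Ann. of Math.}, 120, 1984.

\bibitem{Morel} F.~Morel. Ensembles profinis simpliciaux et interpr\'etation g\'eom\'etrique du foncteur $T$. \emph{Bull. Soc. Math. France}, 124:347--373, 1996.

\bibitem{NS} T.~Nikolaus and P.~Scholze. On topological cyclic homology. \emph{Acta Math.}, 221, 2018.

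\bibitem{Oliver} R.~Oliver. Fixed-point sets of group actions on finite acyclic complexes. \emph{Comment. Math. Helv.}, 50, 1975.

\bibitem{Rim} D.~S. Rim. Modules over finite groups. \emph{Ann. of Math.}, 69, 1959.

\bibitem{Serre} J.-P. Serre. Sur la dimension cohomologique des groupes profinis. \emph{Topology}, 3, 1965.

\bibitem{Wald78} F.~Waldhausen. Algebraic $K$-theory of topological spaces I. In \emph{Proc. Sympos. Pure Math.} 32, Amer. Math. Soc., 1978.

\bibitem{Wald85} F.~Waldhausen. Algebraic $K$-theory of spaces. In \emph{Lecture Notes in Math.} 1126, Springer, 1985.

\bibitem{Wall} C.~T.~C. Wall. Finiteness conditions for CW-complexes. \emph{Ann. of Math.}, 81, 1965.

\bibitem{Williams} B.~Williams. Bivariant Riemann Roch theorems. In \emph{Contemp. Math.} 258, Amer. Math. Soc., 2000.

\end{thebibliography}
\end{document}
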